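\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\|#1\|_{\rm var}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\law}{\mathscr{L}}

\begin{document}

\title{\bf Maximal correlations in the GARCH model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

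\begin{quote}
\noindent\textit{Abstract:} We determine when a strictly stationary
GARCH$(p,q)$ process is $\rho$-mixing, assuming that the squared
innovations have a density with support $[0,\infty)$. The maximal
correlation between past and future decays exponentially if the marginal
tail has positive decrease, and it equals one at every lag otherwise. The
first case includes every stationary model with Gaussian or Student
innovations. The second case occurs for a geometrically $\beta$-mixing
ARCH(1) process with finite variance. When the marginal tail is regularly
varying, we find the exact exponential rate of decay. The results are
derived from a criterion for the $L^2$ spectral gap of non-reversible
Markov chains generated by random Lipschitz maps.
\end{quote}

\section{Introduction}

The \textit{GARCH model} of Engle (1982) and Bollerslev (1986) is the
standard description of financial returns with changing volatility. Let
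$\{\eta_t:t\in\mathbb{Z}\}$ be i.i.d.\ real random variables. The model is
given by
\begin{equation}\label{garch}
\varepsilon_t=\sigma_t\eta_t,\qquad
\sigma_t^2=\omega+\sum_{i=1}^d
(\alpha_i\varepsilon_{t-i}^2+\beta_i\sigma_{t-i}^2),
\end{equation}
where $\omega>0$, $\alpha_i,\beta_i\ge0$, $\sum_i\alpha_i>0$ and
$\alpha_d+\beta_d>0$. Any GARCH$(p,q)$ model has this form with $d=p\vee q$.
Throughout the paper, $\{(\varepsilon_t,\sigma_t)\}$ is a strictly
stationary solution such that $\sigma_t>0$ is measurable with respect to
$\cF_{t-1}:=\sigma(\eta_s:s\le t-1)$. Bougerol and Picard (1992)
characterized the existence of such a solution. Its marginal distribution
typically has a power tail; see Kesten (1973), Goldie (1991) and Basrak et
al.\ (2002).

The \textit{maximal correlation} of the process at lag $n\ge1$ is
\begin{equation}\label{rho}
\rho(n)=\sup\big\{{\rm Corr}(U,V):\
U\in L^2(\sigma(\varepsilon_t:t\le0)),\
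V\in L^2(\sigma(\varepsilon_t:t\ge n))\big\}.
\end{equation}
The process is called \textit{$\rho$-mixing} if $\rho(n)\to0$. This
condition goes back to Kolmogorov and Rozanov (1960); see Bradley (2005) for
a survey. For a Markov chain it amounts to a spectral gap of the transition
operator in $L^2$ of the stationary distribution.

Under density assumptions on the innovations, GARCH processes are known to
be $\beta$-mixing with geometric rate. Results of this kind were given by
Boussama (1998), Carrasco and Chen (2002), Francq and Zako\"{\i}an (2006),
Fryzlewicz and Subba Rao (2011) and Doukhan and Neumann (2019). They give no
bound on \eqref{rho}. Geometric ergodicity implies an $L^2$ spectral gap for
reversible chains (Roberts and Rosenthal, 1997), but not in general
(H\"aggstr\"om, 2005; Kontoyiannis and Meyn, 2012). The criterion of
Taghvaei and Mehta (2020) for non-reversible chains requires a drift
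condition for the time-reversed kernel, which depends on the unknown
stationary distribution. To our knowledge, it has not been decided whether
the GARCH model is $\rho$-mixing, even in the Gaussian ARCH(1) case.

The distinction matters because of the heavy tails. Under geometric
$\beta$-mixing alone, the central limit theorem calls for a logarithmic
factor beyond the second moment (Doukhan et al., 1994). Under geometric
$\rho$-mixing the second moment is enough (Ibragimov, 1975). In the infinite
variance case, the point process method of Davis and Hsing (1995) requires
the sum of the small values to be negligible. Tyran-Kami\'nska (2010)
deduced this from $\rho$-mixing, and Basrak et al.\ (2012) used her result
for stochastic volatility models. Stable limits for GARCH-type models have
also been obtained by other arguments; see Bartkiewicz et al.\ (2011) and
Mikosch and Wintenberger (2014).

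In this work we settle the question for all orders, when $\eta_0^2$ has a
density with support $[0,\infty)$. Let $G(r)=\bP(\varepsilon_0^2\ge r)$. We
prove that $\rho(n)\to0$ exponentially if $G$ has \textit{positive
decrease}, that is,
\begin{equation}\label{pd}
\limsup_{r\to\infty}G(\lambda r)/G(r)<1\quad\mbox{for some }\lambda>1,
\end{equation}
and that $\rho(n)=1$ for all $n$ otherwise. We also show that $G$ inherits
positive decrease from the tail of $\eta_0^2$. In particular, every
stationary GARCH process with Gaussian or Student innovations is
$\rho$-mixing, integrated models included. On the other hand, \eqref{pd} can
fail even when the variance is finite.

We then compute the rate. Let $A_t$ be the $d\times d$ matrix with first
column $(\alpha_i\eta_t^2+\beta_i)_{i\le d}$, ones on the superdiagonal and
zeros elsewhere. Set
\begin{equation}\label{k}
k(s)=\lim_{n\to\infty}\big(\bE|A_n\cdots A_1|^s\big)^{1/n}.
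\end{equation}
For $d=1$ this is $\bE(\alpha_1\eta_0^2+\beta_1)^s$. If $G$ is regularly
varying with index $-\kappa<0$ and the lags in \eqref{garch} have no common
divisor, then
\begin{equation}\label{rate}
\lim_{n\to\infty}\rho(n)^{1/n}=
\begin{cases}
k(\kappa/2),&\kappa\le2,\\
\max\{k(1),k(\kappa/2)\},&\kappa>2.
\end{cases}
\end{equation}
Here $k(1)$ is the decay rate of the autocorrelations of the squared
returns, while $k(\kappa/2)$ is produced by the extreme values.

Contracting random maps are known to have a spectral gap on weighted
H\"older spaces; see Hennion and Herv\'e (2004) and Guivarc'h and Le Page
(2008). For reversible chains a gap of this type passes to $L^2$ by the
spectral theorem; see Hairer et al.\ (2014). We replace reversibility by a
coupling estimate that is uniform over all scales. It allows us to average
an $L^2$ function over balls whose radii are proportional to their distance
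from the origin, with an error that is small in operator norm. The tail
condition then gives a H\"older bound for the averaged function through
Hardy's inequality. Our coupling cancels a small difference of states by
shifting the innovations, as in the one-shot coupling of Roberts and
Rosenthal (2002).

Section 2 contains the general criterion for random Lipschitz maps. Its
coupling and support conditions are verified for the GARCH model in Section
3, and the tail condition is studied in Section 4. The main theorems and
their consequences are proved in Section 5.

\medskip
\textbf{Notation.} For a vector or matrix, $|\cdot|$ is the sum of the
absolute values of the entries. We write $\br{x}=1+|x|$, and $\min(A)$ is
the least entry of a matrix $A$. The standard basis of $\R^d$ is
$e_1,\dots,e_d$. The law of $X$ is $\law(X)$, and $\tv{\cdot}$ is the total
variation norm. The letters $c$ and $C$ stand for positive constants that
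may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Random maps and spectral gap}

In this section we give conditions under which a chain generated by random
maps has an $L^2$ spectral gap. Let $E\subset\R^d$ be closed and fix
$o\in E$. Let $\Psi_1,\Psi_2,\dots$ be i.i.d.\ random Lipschitz maps from
$E$ to $E$, and let $X_n^x=\Psi_n\circ\cdots\circ\Psi_1(x)$. For
$0\le i\le n$, let $L_{i,n}$ be the Lipschitz constant of
$\Psi_n\circ\cdots\circ\Psi_{i+1}$, with $L_{n,n}=1$, and put $L_n=L_{0,n}$.
Suppose that the transition kernel $P$ of the chain has an invariant
probability $\pi$. We write $\|f\|$ for the norm in $L^2(\pi)$ and
$\|f\|_0=\|f-\pi(f)\|$. Define
\[
\varrho(n)=\sup\{\|P^nf\|_0:\|f\|\le1\},\qquad
T(r)=\pi\{x:\br{x}\ge r\}.
\]
Then $\|P^nf\|_0\le\varrho(n)\|f\|_0$ and
$\varrho(n+m)\le\varrho(n)\varrho(m)\le1$. Note that $T(r)=1$ for $r\le1$.
Let $B(x,r)=\{y\in E:|y-x|<r\}$.

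\begin{condition}\label{c:general}
(i) There are $0<a\le b<\infty$ such that
\begin{equation}\label{tail}
c\lambda^{-b}T(r)\le T(\lambda r)\le C\lambda^{-a}T(r),
\qquad r,\lambda\ge1.
\end{equation}
(ii) For some $m\ge1$ we have, as $\delta\to0$,
\[
\Delta(\delta):=\sup\big\{\tv{P^m(x,\cdot)-P^m(y,\cdot)}:
x,y\in E,\ |x-y|\le\delta\br{x}\big\}\to0.
\]
(iii) For every $\delta>0$ we have
$\inf_{x\in E}\pi(B(x,\delta\br{x}))/T(\br{x})>0$.
\end{condition}

We assume this condition in the rest of the section. For $0<\delta\le1/2$,
define a Markov kernel $S=S_\delta$ on $E$ by
\[
w(x,y)=\Big(1-\frac{|x-y|}{\delta\br{x}}\Big)^+,\quad
W(x)=\int w(x,y)\pi(dy),\quad
S(x,dy)=\frac{w(x,y)}{W(x)}\pi(dy).
\]
Observe that $W(x)\ge\frac12\pi(B(x,\delta\br{x}/2))>0$.

\begin{lemma}\label{l:smooth}
There is a constant $N$, depending only on $d$, such that for all
$f\in L^2(\pi)$,
\[
\|Sf\|^2\le N\|f\|^2,\qquad
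\|P^mf-SP^mf\|^2\le(1+N)\Delta(\delta)\|f\|^2.
\]
\end{lemma}

\begin{proof}
Fix $y\in E$. If $w(x,y)>0$, then $\frac23\br{y}\le\br{x}\le2\br{y}$ and
$x\in B(y,2\delta\br{y})$. We can cover this ball by at most $N/2$ Borel
sets of diameter at most $\delta\br{y}/3$, where $N$ depends only on $d$. If
$F$ is one of these sets, $x\in F$ and $w(x,y)>0$, then $w(x,\cdot)\ge1/2$
on $F$, so $W(x)\ge\pi(F)/2$. Summing over the sets gives
$\int w(x,y)W(x)^{-1}\pi(dx)\le N$. Hence $\pi S\le N\pi$, and the first
bound follows from Jensen's inequality.

The signed kernel
\[
R(x,\cdot):=P^m(x,\cdot)-SP^m(x,\cdot)
=\int S(x,dy)[P^m(x,\cdot)-P^m(y,\cdot)]
\]
has total variation at most $\Delta(\delta)$, and $|R|\le P^m+SP^m$. By the
Cauchy--Schwarz inequality, $(Rf)^2\le\Delta(\delta)(P^m+SP^m)(f^2)$.
Integration with respect to $\pi$ gives the second bound.
\end{proof}

From now on we fix $\theta\in(0,1]$ with $\theta<a/2$.

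\begin{lemma}\label{l:holder}
For each $0<\delta\le1/2$ there is a constant $C$ such that, for every
$f\in L^2(\pi)$ and every map $\Phi:E\to E$ with Lipschitz constant $L$,
\[
\|(Sf)\circ\Phi\|_0\le CL^\theta\big(L+\br{\Phi(o)}\big)^{b/2-\theta}\|f\|.
\]
\end{lemma}

\begin{proof}
Let $g=Sf$. For $j\ge0$ put $D_j=\{x\in E:2^j\le\br{x}<2^{j+1}\}$,
$T_j=T(2^j)$ and
\[
D_j^*=\{x\in E:2^{j-2}\le\br{x}<2^{j+3}\},\qquad
u_j^2=T_j^{-1}\int_{D_j^*}f^2d\pi.
\]
Then $\sum_jT_ju_j^2\le5\|f\|^2$. By \eqref{tail} we have
$\pi(D_j^*)\le CT_j$, so $\int_{D_j^*}|f|d\pi\le CT_ju_j$.

Let $x\in D_j$ and let $x'\in E$ satisfy $|x-x'|\le\br{x}/2$. The functions
$w(x,\cdot)$ and $w(x',\cdot)$ vanish outside $D_j^*$ and differ by at most
$C2^{-j}|x-x'|$. By parts (i) and (iii) of Condition~\ref{c:general}, both
$W(x)$ and $W(x')$ are at least $cT_j$. Estimating the numerator and the
denominator of $g$ separately, we get
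\begin{equation}\label{local}
|g(x)|\le Cu_j,\qquad |g(x)-g(x')|\le Cu_j2^{-j}|x-x'|.
\end{equation}
Set $h_j=\sum_{i=0}^j2^{-\theta i}u_i$. We claim that for all $x,x'\in E$,
\begin{equation}\label{global}
|g(x)-g(x')|\le Ch_j|x-x'|^\theta
\quad\mbox{if }\br{x}\vee\br{x'}<2^{j+1}.
\end{equation}
Since $h_j$ is nondecreasing, we may suppose that $x\in D_j$ and
$x'\in D_i$ with $i\le j$. If $|x-x'|\le\br{x}/2$, the claim follows from
the second bound in \eqref{local}. Otherwise $|x-x'|>2^{j-1}$, and the first
bound gives $|g(x)-g(x')|\le C(u_i+u_j)\le C2^{\theta j}h_j$. This proves
\eqref{global}.

The upper bound in \eqref{tail} implies
\[
T_j^{1/2}2^{\theta j}h_j\le
C\sum_{i=0}^j2^{-(a/2-\theta)(j-i)}T_i^{1/2}u_i.
\]
The right-hand side is a convolution with a summable sequence. Therefore
\begin{equation}\label{hardy}
\sum_{j\ge0}T_j4^{\theta j}h_j^2\le C\|f\|^2.
\end{equation}

Let $l$ be the least integer with $2^l>\br{\Phi(o)}+\br{o}L$. For $x\in D_j$
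we have $|\Phi(x)-\Phi(o)|\le2^{j+1}\br{o}L$, so both $\br{\Phi(x)}$ and
$\br{\Phi(o)}$ are less than $2^{j+l+1}$. By \eqref{global},
\[
|g(\Phi(x))-g(\Phi(o))|\le CL^\theta2^{\theta j}h_{j+l}.
\]
The lower bound in \eqref{tail} gives $\pi(D_j)\le T_j\le C2^{bl}T_{j+l}$.
It follows that
\[
\|g\circ\Phi\|_0^2\le CL^{2\theta}2^{(b-2\theta)l}
\sum_{j\ge0}T_{j+l}4^{\theta(j+l)}h_{j+l}^2.
\]
Since $2^l\le C(L+\br{\Phi(o)})$, the lemma follows from \eqref{hardy}.
\end{proof}

\begin{theorem}\label{t:gap}
Suppose that Condition~\ref{c:general} holds and $L_n\to0$ in probability.
Then $\varrho(n)\to0$ exponentially.
\end{theorem}

\begin{proof}
Put $\varrho_S(n)=\sup\{\|P^nSf\|_0:\|f\|\le1\}$ and
$\Delta_1(\delta)=[(1+N)\Delta(\delta)]^{1/2}$. Writing
$P^{n+m}=P^nSP^m+P^n(P^m-SP^m)$ and using Lemma~\ref{l:smooth}, we obtain
\begin{equation}\label{rec}
\varrho(n+m)\le\varrho_S(n)+\Delta_1(\delta)\varrho(n).
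\end{equation}
Let $K_n=L_n^\theta(L_n+\br{X_n^o})^{b/2-\theta}$. For any event $F$
determined by $\Psi_1,\dots,\Psi_n$,
\[
P^nSf(x)=\bE[Sf(X_n^x);F]+\bE[Sf(X_n^x);F^c].
\]
We bound the first term by Minkowski's inequality and Lemma~\ref{l:holder}.
The square of the second is at most $\bP(F^c)P^n[(Sf)^2](x)$. Thus
\begin{equation}\label{split}
\varrho_S(n)\le C\bE[K_n;F]+[N\bP(F^c)]^{1/2}.
\end{equation}

Let $X_0$ have law $\pi$ and be independent of the maps. Then
$|X_n^o|\le|X_n^{X_0}|+L_n|X_0-o|$, so $\{X_n^o\}$ is tight and $K_n\to0$ in
probability. Taking $F=\{K_n\le1\}$ in \eqref{split} shows that
$\varrho_S(n)\to0$. Now choose $\delta$ with $\Delta_1(\delta)<1$ and take
the upper limit in \eqref{rec}. This gives $\varrho(n)\to0$. The decay is
exponential because $\varrho$ is submultiplicative.
\end{proof}

\begin{theorem}\label{t:upper}
Suppose that Condition~\ref{c:general} holds and
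$\bE[(L_1+\br{X_1^o})^{b/2}]<\infty$. Let
$\ell(s)=\lim_n(\bE L_n^s)^{1/n}$. Then for any $\theta\in(0,1]$ with
$\theta<a/2$,
\[
\limsup_{n\to\infty}\varrho(n)^{1/n}\le\max\{\ell(\theta),\ell(b/2)\}.
\]
\end{theorem}

\begin{proof}
Write $s=b/2$ and take $\gamma>\max\{\ell(\theta),\ell(s)\}$. With
$\Theta_i=|\Psi_i(o)-o|$, a telescoping sum gives
$\br{X_n^o}\le\br{o}+\sum_{i=1}^nL_{i,n}\Theta_i$. Since
$L_n\le L_{i,n}L_{i-1,i}L_{i-1}$, independence yields
\[
\bE\big[L_n^\theta(L_{i,n}\Theta_i)^{s-\theta}\big]
\le\bE[L_{n-i}^s]\,\bE[L_1^\theta\Theta_1^{s-\theta}]\,\bE[L_{i-1}^\theta]
\le C\gamma^n.
\]
It follows that $\bE K_n\le Cn^{s+1}\gamma^n$. Choose $\delta$ with
$\Delta_1(\delta)<\gamma^m$. By \eqref{split} with $F$ the sure event,
$\varrho_S(n)\le Cn^{s+1}\gamma^n$. Then \eqref{rec} shows by induction that
$\varrho(n)/(n^{s+1}\gamma^n)$ is bounded.
\end{proof}

\section{The GARCH chain and couplings}

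In this section we represent the GARCH model by random affine maps and
verify parts (ii) and (iii) of Condition~\ref{c:general}. Write
$\xi_t=\eta_t^2$, and let $\xi$ be a generic copy. We work under the
following condition in the rest of the paper.

\begin{condition}\label{c:garch}
(a) The law of $\xi$ is absolutely continuous and has support $[0,\infty)$.
(b) The set $\{i:\alpha_i+\beta_i>0\}$ has greatest common divisor one.
\end{condition}

Part (b) is only a normalization; see Remark~\ref{r:gcd}. Let $\alpha$ and
$\beta$ be the column vectors of the coefficients, and let $M$ be the matrix
with $Me_1=\beta$ and $Me_i=e_{i-1}$ for $i\ge2$. Then
$A_t=M+\xi_t\alpha e_1^\top$. Define the $\cF_t$-measurable vector $X_t$ by
\[
X_t^i=\omega1_{\{i=1\}}+\sum_{j=i}^d
(\alpha_j\xi_{t+i-j}+\beta_j)\sigma_{t+i-j}^2,\qquad1\le i\le d.
\]
From \eqref{garch} we see that $X_t^1=\sigma_{t+1}^2$ and
\begin{equation}\label{sre}
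X_t=A_tX_{t-1}+\omega e_1=MX_{t-1}+\varepsilon_t^2\alpha+\omega e_1.
\end{equation}
Put $\Pi_n=A_n\cdots A_1$ and $Q_n=A_0\cdots A_{1-n}$, with $\Pi_0=Q_0=I$.
Since $\xi>0$ a.s., the zero pattern of $A_t$ is a.s.\ deterministic. The
associated graph is strongly connected and has a cycle of length $i$
whenever $\alpha_i+\beta_i>0$. By (b), there is $m_0\ge1$ such that
$\min(\Pi_n)>0$ a.s.\ for all $n\ge m_0$.

\begin{lemma}\label{l:series}
We have $M^n\to0$, and $|\Pi_n|\to0$ in probability. With
$x_*=\omega\sum_{j\ge0}M^je_1$,
\begin{equation}\label{series}
X_0=\omega\sum_{j\ge0}Q_je_1=x_*+\sum_{j\ge0}\varepsilon_{-j}^2M^j\alpha
\quad\mbox{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sre}, $X_0=\omega\sum_{j<n}Q_je_1+Q_nX_{-n}$. All terms are
nonnegative, so $Q_ne_1\to0$ a.s. Since $Q_ne_i=Q_{n-i+1}e_1$ for
$n\ge i-1$, we have $Q_n\to0$ a.s. The first two assertions follow, because
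$0\le M^n\le Q_n$ entrywise and $Q_n$ has the law of $\Pi_n$. By
stationarity, $Q_nX_{-n}$ and $M^nX_{-n}$ tend to zero in probability.
Iterating the two forms of \eqref{sre} gives \eqref{series}.
\end{proof}

Let $\cC\subset[0,\infty)^d$ be the closed convex cone generated by
$\{M^j\alpha:j\ge0\}$. We apply Section 2 with $E=x_*+\cC$,
$\Psi_t(x)=A_tx+\omega e_1$ and $\pi=\law(X_0)$. These maps preserve $E$,
and $L_n\le|\Pi_n|$.

\begin{lemma}\label{l:compare}
For $n>m_0$, let $Z_n=\omega(1+\omega)^{-1}\xi_n\min(\Pi_{n-1})$. Then $Z_n$
is a.s.\ positive, unbounded and independent of $X_0$, and
\begin{equation}\label{compare}
Z_n\br{X_0}\le\varepsilon_n^2\le\br{X_n}/|\alpha|.
\end{equation}
Moreover, $G(r)\asymp T(r)$ for $r\ge1$, and the lower bound in
\eqref{tail} holds for some $b<\infty$.
\end{lemma}

\begin{proof}
We have $\sigma_n^2\ge e_1^\top\Pi_{n-1}X_0\ge\min(\Pi_{n-1})|X_0|$ and
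$|X_0|\ge\omega$. This gives the first inequality in \eqref{compare}, and
the second follows from \eqref{sre}. Consequently, for all $\lambda,r>0$,
\[
\bP(Z_n\ge\lambda)T(r)\le G(\lambda r)\le T(|\alpha|\lambda r).
\]
Taking $\lambda=2/|\alpha|$ gives $T(2r)\ge cT(r)$, which implies the lower
bound in \eqref{tail}. Taking $\lambda=1$ then gives $G\asymp T$.
\end{proof}

To obtain estimates that are uniform over all scales, we treat the intercept
as an additional coordinate. Let $\cZ=(\cC\times[0,\infty))\setminus\{0\}$.
For $z=(y,v)\in\cZ$, define $Y_0^z=y$ and
\begin{equation}\label{hom}
U_t^z=\xi_t(v+e_1^\top Y_{t-1}^z),\qquad
Y_t^z=MY_{t-1}^z+U_t^z\alpha,\qquad t\ge1.
\end{equation}
The vector $Y_t^z$ is linear in $z$. For $x\in E$ and $r>0$ we have
\begin{equation}\label{scale}
X_t^x=x_*+rY_t^{z(x,r)},\qquad z(x,r):=r^{-1}(x-x_*,\,e_1^\top x_*).
\end{equation}
Let $\cZ_+$ be the relatively open set of those $(y,v)\in\cZ$ for which
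$v+y_i>0$ for all $i$. Since $Y_t^z\ge\Pi_ty$, every $z\in\cZ$ satisfies
\begin{equation}\label{pos}
(Y_t^z,v)\in\cZ_+\quad\mbox{a.s.\ for }t\ge m_0.
\end{equation}

\begin{lemma}\label{l:tv}
For $m=m_0+d$, the map $z\mapsto\law(Y_m^z)$ is continuous on $\cZ$ in total
variation.
\end{lemma}

\begin{proof}
We condition on $\xi_1,\dots,\xi_{m_0}$. By \eqref{pos} and dominated
convergence, it is enough to prove that $z\mapsto\law(Y_d^z)$ is continuous
on $\cZ_+$. Let $z'=(y',v')\to z=(y,v)\in\cZ_+$ and write
$U^z=(U_1^z,\dots,U_d^z)$.

For $t\le d$, given that $U_j^z=u_j$ for $j<t$, the variable $U_t^z$ has the
law of $s_t(z,u)\xi$, where
\[
s_t(z,u)=v+e_1^\top M^{t-1}y+\sum_{j<t}u_je_1^\top M^{t-1-j}\alpha
\ge v+y_t>0.
\]
In particular, $U^z$ has a density on $\R^d$. Since
$|s_t(z',u)-s_t(z,u)|\le C|z'-z|$, the ratio $s_t(z',u)/s_t(z,u)$ tends to
one uniformly in $u\ge0$. By Condition~\ref{c:garch}(a),
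$\tv{\law(\lambda\xi)-\law(\xi)}\to0$ as $\lambda\to1$. Coupling the $d$
coordinates maximally one after another, we get
$\tv{\law(U^{z'})-\law(U^z)}\to0$.

Let $\Gamma u=\sum_{t=1}^du_tM^{d-t}\alpha$ for $u\in\R^d$. By the
Cayley--Hamilton theorem, the range of $\Gamma$ is the linear span of $\cC$.
This space contains $M^d(y'-y)$. Hence we can write $M^d(y'-y)=\Gamma h$,
where $h\to0$ as $z'\to z$. Then
\[
Y_d^z=M^dy+\Gamma U^z,\qquad Y_d^{z'}=M^dy+\Gamma(U^{z'}+h).
\]
It follows that
\[
\tv{\law(Y_d^{z'})-\law(Y_d^z)}\le
\tv{\law(U^{z'})-\law(U^z)}+\tv{\law(U^z+h)-\law(U^z)}.
\]
The last term tends to zero by the continuity of translations in $L^1$.
\end{proof}

\begin{lemma}\label{l:steer}
For every compact $\cK\subset\cZ$ and every $\delta>0$, there are $n\ge1$
and $c>0$ such that $\bP(|Y_n^z-\bar y|<\delta)\ge c$ for all $z\in\cK$ and
all $\bar y\in\cC$ with $|\bar y|\le1$.
\end{lemma}

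\begin{proof}
By compactness, there is $J$ such that each of these points $\bar y$ lies
within $\delta/3$ of a sum $\sum_{j<J}u_jM^j\alpha$ with $u_j\ge0$. Choose
$n\ge m_0+J$ such that $|M^ny|<\delta/3$ for all $(y,v)\in\cK$. We have
\[
Y_n^z=M^ny+\sum_{t=1}^nU_t^zM^{n-t}\alpha.
\]
Since $0$ belongs to the support of $\xi$, the variables
$U_1^z,\dots,U_{n-J}^z$ are simultaneously as small as we wish with positive
probability. For $t>n-J$, the conditional law of $U_t^z$ given the past has
support $[0,\infty)$ by \eqref{pos}. So we can also require $U_{n-j}^z$ to
be close to $u_j$ for every $j<J$. Thus $\bP(|Y_n^z-\bar y|<\delta)>0$. By
Fatou's lemma this probability is lower semicontinuous in $(z,\bar y)$, so
it has a positive minimum on the compact set under consideration.
\end{proof}

\begin{proposition}\label{p:verify}
Part (ii) of Condition~\ref{c:general} holds for the chain \eqref{sre}. If
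\eqref{tail} holds, then so does part (iii).
\end{proposition}

\begin{proof}
We have $|x-x_*|+e_1^\top x_*\asymp\br{x}$ on $E$. Hence, for each
$\lambda\ge1$, the points $z(x,r)$ with $r\le\br{x}\le\lambda r$ lie in a
compact set $\cK_\lambda\subset\cZ$. If $r=\br{x}$ and $|x-x'|\le\delta r$,
then $z(x,r)\in\cK_1$ and $|z(x,r)-z(x',r)|\le\delta$. Now (ii) follows from
\eqref{scale}, Lemma~\ref{l:tv} and the compactness of $\cK_1$.

Under \eqref{tail} there is $\lambda_0>1$ such that
\begin{equation}\label{shell}
\pi\{x':r\le\br{x'}<\lambda_0r\}\ge T(r)/2,\qquad r\ge1.
\end{equation}
Given $x\in E$, put $r=\br{x}$ and $\bar y=(x-x_*)/r$. By \eqref{scale} and
Lemma~\ref{l:steer} with $\cK=\cK_{\lambda_0}$, we have
$P^n(x',B(x,\delta r))\ge c$ for all $x'$ in the set in \eqref{shell}. Here
$n$ and $c$ do not depend on $x$. The invariance of $\pi$ gives
$\pi(B(x,\delta r))\ge cT(r)/2$.
\end{proof}

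\section{Positive decrease}

In this section we examine the tail condition \eqref{pd}. By iteration, a
positive nonincreasing function $G$ satisfies \eqref{pd} if and only if
$G(\lambda r)\le C\lambda^{-a}G(r)$ for some $a>0$ and all $r,\lambda\ge1$;
see also Bingham et al.\ (1987, Section 2.1). Positive decrease is therefore
preserved under $\asymp$. By Lemma~\ref{l:compare}, the marginal tail $G$
has positive decrease if and only if \eqref{tail} holds for some $a$ and
$b$.

\begin{theorem}\label{t:inherit}
If $r\mapsto\bP(\xi>r)$ has positive decrease, then so does $G$.
\end{theorem}

\begin{proof}
Put $\tilde\xi_j=\xi_{1-j}$. Let $q_j=|Q_je_1|$ for $j\ge1$ and $q_j=1$ for
$-d<j\le0$. From the form of $A_t$ we get
\begin{equation}\label{q}
q_n=a_n\tilde\xi_n+b_n,\qquad
a_n=\sum_{i=1}^d\alpha_iq_{n-i},\qquad
b_n=\sum_{i=1}^d\beta_iq_{n-i},\qquad n\ge1.
\end{equation}
Here $a_n>0$ a.s., and $a_n,b_n$ depend only on
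$\tilde\xi_1,\dots,\tilde\xi_{n-1}$. Let $\Sigma_n=\sum_{-d<j\le n}q_j$. By
\eqref{series}, $\Sigma_\infty=d-1+|X_0|/\omega\asymp\br{X_0}$. So it
suffices to show that the tail of $\Sigma_\infty$ has positive decrease.

Fix $r\ge d$ and $\lambda\ge1$, and let $\tau=\inf\{n\ge1:\Sigma_n>r\}$.
Then $\{\tau<\infty\}=\{\Sigma_\infty>r\}$. On $\{\tau\ge n\}$ we have
$a_n+b_n\le(|\alpha|+|\beta|)r$, and $\tau=n$ if and only if
\[
\tilde\xi_n>t_n:=(r-\Sigma_{n-1}-b_n)/a_n.
\]
If $\tau=n$ and $\tilde\xi_n\le\lambda(t_n\vee1)$, then
$\Sigma_n\le C_1\lambda r$, where $C_1=2(1+|\alpha|+|\beta|)$. Conditioning
on $\tilde\xi_1,\dots,\tilde\xi_{n-1}$ and summing over $n$, we obtain
\[
\bP(\tau<\infty,\ \Sigma_\tau>C_1\lambda r)\le\psi(\lambda)\bP(\tau<\infty),
\qquad
\psi(\lambda):=\sup_{t\in\R}\frac{\bP(\xi>\lambda(t\vee1))}{\bP(\xi>t)}.
\]
The assumption implies that $\psi(\lambda)\to0$ as $\lambda\to\infty$.

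On $\{\tau<\infty\}$, define $q_j'$ and $\Sigma_\infty'$ in the same way
from $\tilde\xi_{\tau+1},\tilde\xi_{\tau+2},\dots$. Conditionally on the
history up to $\tau$, the variable $\Sigma_\infty'$ has the law of
$\Sigma_\infty$. The recursion \eqref{q} is linear with nonnegative
coefficients, so $q_{\tau+j}\le\Sigma_\tau q_j'$ for all $j>-d$. Hence
$\Sigma_\infty\le\Sigma_\tau\Sigma_\infty'$, and
\[
\bP(\Sigma_\infty>C_1\lambda^2r)\le
\big[\psi(\lambda)+\bP(\Sigma_\infty>\lambda)\big]\bP(\Sigma_\infty>r).
\]
The factor in brackets is less than one for large $\lambda$.
\end{proof}

\begin{proposition}\label{p:example}
There is a stationary ARCH(1) process with finite variance, whose
innovations have a symmetric and a.e.\ positive density, such that $G$ does
not have positive decrease.
\end{proposition}

\begin{proof}
Take $d=1$, $\omega=1$, $\alpha_1=1/4$ and $\beta_1=0$. Let $\eta_0$ be
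symmetric with
\[
\xi=\eta_0^2=\chi+\sum_{j\ge1}N_j1_{H_j},\qquad
\bP(H_j)=p_j:=2^{-j}/N_j.
\]
Here $\chi$ is the square of a standard Gaussian variable, $\chi$ and the
events $H_j$ are independent, and $1\le N_1<N_2<\cdots$ are chosen below. We
have $\bE A_t=1/2$, so the stationary solution exists and $\bE X_0=2$.

Let $A_t^{(j)}$ and $X_t^{(j)}\le X_t$ be defined in the same way after
deleting the terms with index at least $j$ from every $\xi_t$. The law of
$X_0^{(j)}$ depends only on $N_1,\dots,N_{j-1}$, and
$r\bP(X_0^{(j)}>r)\to0$ as $r\to\infty$. We can therefore choose the $N_j$
inductively so that
\[
\bP\big(X_0^{(j)}>N_j/(2j)\big)\le p_j.
\]
Subtracting the two recursions gives $X_0-X_0^{(j)}=\sum_{n\ge0}R_n$, where
$R_n=Q_n(A_{-n}-A_{-n}^{(j)})X_{-n-1}^{(j)}$. These variables satisfy
\[
\bP(R_n>0)\le\sum_{i\ge j}p_i\le2p_j,\qquad
\bE R_n\le2^{-n-j}=2^{-n}p_jN_j.
\]
Let $l\ge2$ and $j\ge2^l$, and put $r=2^{-l}N_j$. By Markov's inequality,
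\[
\bP(X_0>r)\le\bP(X_0^{(j)}>r/2)+\sum_{n<l}\bP(R_n>0)
+\frac2r\sum_{n\ge l}\bE R_n\le(2l+5)p_j.
\]
On the other hand, $X_0\ge1+A_0$, so $\bP(X_0>2^{l-2}r)\ge p_j$. If the tail
of $X_0$ had positive decrease, then taking $j$ large would give
$1\le C2^{-al}(2l+5)$ for every $l$. This is impossible, and the result
follows from Lemma~\ref{l:compare}.
\end{proof}

\section{Asymptotics of the maximal correlations}

In this section we prove the main results. By \eqref{series}, the vector
$X_0$ is a function of $\{\varepsilon_t:t\le0\}$. Thus any square-integrable
function of $X_0$ can serve as $U$ in \eqref{rho}. On the other hand, any
$V$ in \eqref{rho} is a function of $X_{n-1}$ and
$\eta_n,\eta_{n+1},\dots$. Hence $\bE(V|\cF_{n-1})=f(X_{n-1})$ for some $f$
with $\|f\|_0^2\le{\rm Var}(V)$, and $\bE(V|\cF_0)=P^{n-1}f(X_0)$. It
follows that
\begin{equation}\label{transfer}
\rho(n)\le\varrho(n-1),\qquad n\ge1.
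\end{equation}

\begin{theorem}\label{t:main}
Suppose that Condition~\ref{c:garch} holds. If $G$ has positive decrease,
then $\rho(n)\le C\gamma^n$ for some $\gamma<1$. Otherwise $\rho(n)=1$ for
every $n\ge1$.
\end{theorem}

\begin{proof}
If $G$ has positive decrease, then Condition~\ref{c:general} holds by
Lemma~\ref{l:compare} and Proposition~\ref{p:verify}. The first assertion
follows from Lemma~\ref{l:series}, Theorem~\ref{t:gap} and
\eqref{transfer}.

Suppose now that $G$ does not have positive decrease. Then neither does $T$,
so there are $r_j\to\infty$ with $T(j^2r_j)/T(r_j)\to1$. Fix $n>m_0$ and let
\[
F_j=\{\br{X_0}\ge jr_j\},\qquad F_j'=\{\varepsilon_n^2\ge jr_j\}.
\]
By \eqref{compare}, both events have probability at most $T(r_j)$ for large
$j$, while
\[
\bP(F_j\cap F_j')\ge T(j^2r_j)\bP(Z_n\ge1/j)=(1-o(1))T(r_j).
\]
Since $T(r_j)\to0$, the correlation of their indicators tends to one. Thus
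$\rho(n)=1$ for $n>m_0$. As $\rho$ is nonincreasing, this holds for all $n$.
\end{proof}

\begin{remark}\label{r:gcd}
Suppose that the greatest common divisor in Condition~\ref{c:garch}(b) is
$g>1$. Lemma~\ref{l:series} does not use (b), and it shows that $\sigma_t$
is a function of $\eta_{t-g},\eta_{t-2g},\dots$. So the subsequences
$\{\varepsilon_{gt+i}:t\in\mathbb{Z}\}$, $0\le i<g$, are independent copies
of a GARCH process that satisfies (b). Let $\tilde\rho$ be its maximal
correlation. By the Cs\'aki--Fischer theorem, the maximal correlation of a
family of independent pairs is the largest of the individual ones; see
Bradley (2005, Section 5). Hence $\rho(n)=\tilde\rho(\lceil n/g\rceil)$, and
Theorem~\ref{t:main} holds without (b).
\end{remark}

\begin{corollary}\label{c:usual}
Suppose that Condition~\ref{c:garch}(a) holds and the tail of $\xi$ has
positive decrease. Then $\rho(n)\to0$ exponentially. In particular, this is
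true for every strictly stationary GARCH$(p,q)$ process with Gaussian,
Student or generalized error innovations.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{t:inherit} and~\ref{t:main} with Remark~\ref{r:gcd}.
For $\lambda>1$, the ratio $\bP(\xi>\lambda r)/\bP(\xi>r)$ tends to
$\lambda^{-\nu/2}$ for the Student law with $\nu$ degrees of freedom, and to
zero in the other two cases.
\end{proof}

By contrast, the process of Proposition~\ref{p:example} has $\rho(n)=1$ for
all $n$, although it is geometrically $\beta$-mixing by the results of
Francq and Zako\"{\i}an (2006).

\begin{theorem}\label{t:rate}
Suppose that Condition~\ref{c:garch} holds and that $G\asymp G_*$ near
infinity, where $G_*$ is regularly varying with index $-\kappa<0$. Then
\[
\lim_{n\to\infty}\rho(n)^{1/n}=
\max\big\{k(1\wedge(\kappa/2)),\,k(\kappa/2)\big\}<1.
\]
\end{theorem}

\begin{proof}
Since $\omega\xi_0\le\varepsilon_0^2$, we have $\bE\xi^s<\infty$ for
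$0<s<\kappa$. The function $k$ is finite and log-convex on $(0,\kappa)$, so
it is continuous there. Let $0<\delta<\kappa/2$. By Lemma~\ref{l:compare}
and Potter's bounds (Bingham et al., 1987, Theorem 1.5.6), \eqref{tail}
holds with $a=\kappa-\delta$ and $b=\kappa+\delta$. By
Proposition~\ref{p:verify}, we can apply Theorem~\ref{t:upper} with
$\theta=1\wedge(\kappa/2-\delta)$. Since $\ell\le k$, the upper bound
follows from \eqref{transfer} by letting $\delta\to0$.

We next prove that $\rho(n)\ge ck(\kappa/2)^n$ for $n>2m_0$, with $c$
independent of $n$. For $J\ge1$, define the bounded nondecreasing function
$\varphi_J(r)=T(r\wedge2^J)^{-1/2}$ and set
\[
U_J=\varphi_J(\br{X_0}),\qquad V_J=\varphi_J(\varepsilon_n^2).
\]
A dyadic decomposition, together with \eqref{tail} and $G\asymp T$, gives
\[
\bE U_J^i+\bE V_J^i\le C\sum_{j=0}^JT(2^j)^{1-i/2},\qquad i=1,2.
\]
So the means are bounded by $C$ and the second moments by $CJ$, uniformly in
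$n$ and $J$. By \eqref{compare}, we have $\bE(U_JV_J)\ge\bE I_J(Z_n)$, where
\[
I_J(u)=\int\varphi_J(\br{x})\varphi_J(u\br{x})\pi(dx),\qquad u>0.
\]
Since $T\asymp G_*$, for each $u>0$ there is $r_u\ge1$ such that
$T(r)/T(ur)\ge cu^\kappa$ for $r\ge r_u$. The constant $c$ does not depend
on $u$. Thus the integrand is at least $cu^{\kappa/2}/T(\br{x})$ when
$r_u\le\br{x}\le2^J/(1\vee u)$. By \eqref{shell}, each set
$\{r\le\br{x}<\lambda_0r\}$ contributes at least $1/2$ to
$\int T(\br{x})^{-1}\pi(dx)$. Counting such sets, we get
\[
\liminf_{J\to\infty}I_J(u)/J\ge cu^{\kappa/2}.
\]
Fatou's lemma now yields
\begin{equation}\label{lower}
\rho(n)\ge\liminf_{J\to\infty}{\rm Corr}(U_J,V_J)\ge c\,\bE Z_n^{\kappa/2}.
\end{equation}
Write $\Pi_{n-1}=\Pi''\Pi'\Pi_{m_0}$, where $\Pi''$ is the product of the
last $m_0$ matrices. The three factors are independent, and
\[
\min(\Pi_{n-1})\ge\min(\Pi'')\,|\Pi'|\,\min(\Pi_{m_0}).
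\]
By submultiplicativity, $\bE|\Pi_j|^s\ge k(s)^j$ for every $j$. Therefore
$\bE Z_n^{\kappa/2}\ge ck(\kappa/2)^n$, and \eqref{lower} gives the claim.

It remains to show that $\rho(n)\ge ck(1)^n$ for large $n$ when $\kappa>2$.
In this case $X_0$ and $\varepsilon_0^2$ are square-integrable. The matrix
$\bar A=\bE A_1$ is primitive, and $k(1)$ is its spectral radius because
$\bE|\Pi_n|=|\bar A^n|$. By the Perron--Frobenius theorem,
$k(1)^{-n}e_1^\top\bar A^{n-1}$ converges to a row vector $\phi^\top$ with
positive entries. The variable $\phi^\top X_0$ is unbounded, so its variance
is positive. By \eqref{sre}, the conditional expectation
$\bE(\varepsilon_n^2|X_0)$ equals $(\bE\xi)e_1^\top\bar A^{n-1}X_0$ plus a
constant. Taking it as $U$ in \eqref{rho}, with $V=\varepsilon_n^2$, we get
for large $n$
\[
\rho(n)^2\ge
\frac{{\rm Var}(\bE(\varepsilon_n^2|X_0))}{{\rm Var}(\varepsilon_0^2)}
\ge ck(1)^{2n}.
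\]
This proves the formula. The limit is less than one by
Theorem~\ref{t:main}.
\end{proof}

\begin{example}
Let $d=1$, and suppose that $\bE(\alpha_1\xi+\beta_1)^\kappa=1$ and
$\bE(\xi^\kappa\log^+\xi)<\infty$ for some $\kappa>0$. By Kesten (1973) and
Goldie (1991), $\bP(\sigma_0^2>r)\sim cr^{-\kappa}$, so
Theorem~\ref{t:rate} applies. See Basrak et al.\ (2002) for the
corresponding tail theorem when $d>1$. In the integrated case
$\bE\xi=\alpha_1+\beta_1=1$ we have $\kappa=1$, and the rate is
$\bE\sqrt{\alpha_1\xi+\beta_1}$. For the Gaussian ARCH(1) model with
$\alpha_1=1$, this gives $\rho(n)^{1/n}\to\sqrt{2/\pi}$. In the Gaussian
ARCH(1) model with $\alpha_1=3^{-1/2}$ we have $\kappa=2$ and $k'(1)>0$. So
for slightly smaller $\alpha_1$ the fourth moment is finite, but $\rho(n)$
decays exponentially more slowly than the autocorrelation $\alpha_1^n$ of
the squares.
\end{example}

\begin{corollary}\label{c:limits}
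Suppose that Condition~\ref{c:garch}(a) holds and $G$ has positive decrease.
Let $\zeta_t=f(\varepsilon_t,\dots,\varepsilon_{t+h})$, where $h\ge0$ and
$f$ is any real Borel function.

{\rm(i)} If $\bE\zeta_0^2<\infty$, then the series
$\varsigma^2=\sum_{t\in\mathbb{Z}}{\rm Cov}(\zeta_0,\zeta_t)$ converges
absolutely, and $n^{-1/2}\sum_{t=1}^n(\zeta_t-\bE\zeta_0)$ converges in
distribution to $N(0,\varsigma^2)$.

{\rm(ii)} Suppose that $\bP(|\zeta_0|>r)$ is regularly varying with index
$-\nu\in(-2,0)$, and let $n\bP(|\zeta_0|>c_n)\to1$. Put
$\zeta_t^{n,u}=\zeta_t1_{\{|\zeta_t|\le uc_n\}}$. Then
\[
\lim_{u\to0}\limsup_{n\to\infty}c_n^{-2}\,
\bE\max_{j\le n}\Big(\sum_{t=1}^j
(\zeta_t^{n,u}-\bE\zeta_t^{n,u})\Big)^2=0.
\]
\end{corollary}

\begin{proof}
The maximal correlation of $\{\zeta_t\}$ at lag $n>h$ is at most
$\rho(n-h)$, which decays exponentially. This gives the absolute convergence
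in (i), and the limit is trivial if $\varsigma=0$. For the rest we use two
facts about centered square-integrable stationary sequences whose maximal
correlations are summable along powers of two. First, the standardized
partial sums are asymptotically Gaussian if their variances tend to infinity
(Ibragimov, 1975). This proves (i). Second, the expected maximal square of
the first $n$ partial sums is at most $Cn$ times the marginal variance,
where $C$ depends only on a bound for the maximal correlations (Shao, 1995,
Theorem 1.1). So the upper limit in (ii) is at most
$C\lim_nnc_n^{-2}\bE(\zeta_0^{n,u})^2$. By Karamata's theorem this equals
$C\nu(2-\nu)^{-1}u^{2-\nu}$, which tends to zero with $u$.
\end{proof}

Part (ii) implies the vanishing small values condition of Basrak et al.\
(2012, Condition 3.3), with no restriction on the form of $f$.

\begin{remark}
Theorem~\ref{t:gap} also applies to recursions $X_t=A_tX_{t-1}+B_t$ in
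$\R^d$ with signed coefficients. Suppose that the i.i.d.\ $d\times(d+1)$
matrices $(A_t,B_t)$ have a density with full support, that
$A_n\cdots A_1\to0$ in probability, and that there is a stationary
distribution satisfying \eqref{tail}. Then $X_1^x/r=(A_1,B_1)z$ with
$z=(x,1)^\top/r$. For every $z\ne0$ the law of $(A_1,B_1)z$ has full
support. It is also continuous in $z$ in total variation, because any $z'$
close to $z$ equals $Rz$ for a matrix $R$ close to the identity, and the
density of $(A_1,B_1)R$ depends continuously on $R$ in $L^1$. The proof of
Proposition~\ref{p:verify} then applies with $E=\R^d$ and $m=n=1$. Hence the
stationary chain is $\rho$-mixing with geometric rate.
\end{remark}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bartkiewicz, K., Jakubowski, A., Mikosch, T. and Wintenberger, O. (2011):
Stable limits for sums of dependent infinite variance random variables.
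\textit{Probab. Theory Related Fields} \textbf{150}, 337--372.

Basrak, B., Davis, R.A. and Mikosch, T. (2002): Regular variation of GARCH
processes. \textit{Stochastic Process. Appl.} \textbf{99}, 95--115.

Basrak, B., Krizmani\'c, D. and Segers, J. (2012): A functional limit
theorem for dependent sequences with infinite variance stable limits.
\textit{Ann. Probab.} \textbf{40}, 2008--2033.

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987): \textit{Regular
Variation}. Cambridge University Press.

Bollerslev, T. (1986): Generalized autoregressive conditional
heteroskedasticity. \textit{J. Econometrics} \textbf{31}, 307--327.

Bougerol, P. and Picard, N. (1992): Stationarity of GARCH processes and of
some nonnegative time series. \textit{J. Econometrics} \textbf{52},
115--127.

Boussama, F. (1998): \textit{Ergodicit\'e, m\'elange et estimation dans les
mod\`eles GARCH}. Thesis, Universit\'e Paris 7.

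Bradley, R.C. (2005): Basic properties of strong mixing conditions. A survey
and some open questions. \textit{Probab. Surv.} \textbf{2}, 107--144.

Carrasco, M. and Chen, X. (2002): Mixing and moment properties of various
GARCH and stochastic volatility models. \textit{Econometric Theory}
\textbf{18}, 17--39.

Davis, R.A. and Hsing, T. (1995): Point process and partial sum convergence
for weakly dependent random variables with infinite variance. \textit{Ann.
Probab.} \textbf{23}, 879--917.

Doukhan, P., Massart, P. and Rio, E. (1994): The functional central limit
theorem for strongly mixing processes. \textit{Ann. Inst. H. Poincar\'e
Probab. Statist.} \textbf{30}, 63--82.

Doukhan, P. and Neumann, M.H. (2019): Absolute regularity of
semi-contractive GARCH-type processes. \textit{J. Appl. Probab.}
\textbf{56}, 91--115.

Engle, R.F. (1982): Autoregressive conditional heteroscedasticity with
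estimates of the variance of United Kingdom inflation.
\textit{Econometrica} \textbf{50}, 987--1007.

Francq, C. and Zako\"{\i}an, J.-M. (2006): Mixing properties of a general
class of GARCH(1,1) models without moment assumptions on the observed
process. \textit{Econometric Theory} \textbf{22}, 815--834.

Fryzlewicz, P. and Subba Rao, S. (2011): Mixing properties of ARCH and
time-varying ARCH processes. \textit{Bernoulli} \textbf{17}, 320--346.

Goldie, C.M. (1991): Implicit renewal theory and tails of solutions of
random equations. \textit{Ann. Appl. Probab.} \textbf{1}, 126--166.

Guivarc'h, Y. and Le Page, \'E. (2008): On spectral properties of a family
of transfer operators and convergence to stable laws for affine random
walks. \textit{Ergodic Theory Dynam. Systems} \textbf{28}, 423--446.

H\"aggstr\"om, O. (2005): On the central limit theorem for geometrically
ergodic Markov chains. \textit{Probab. Theory Related Fields} \textbf{132},
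74--82.

Hairer, M., Stuart, A.M. and Vollmer, S.J. (2014): Spectral gaps for a
Metropolis--Hastings algorithm in infinite dimensions. \textit{Ann. Appl.
Probab.} \textbf{24}, 2455--2490.

Hennion, H. and Herv\'e, L. (2004): Central limit theorems for iterated
random Lipschitz mappings. \textit{Ann. Probab.} \textbf{32}, 1934--1984.

Ibragimov, I.A. (1975): A note on the central limit theorem for dependent
random variables. \textit{Theory Probab. Appl.} \textbf{20}, 135--141.

Kesten, H. (1973): Random difference equations and renewal theory for
products of random matrices. \textit{Acta Math.} \textbf{131}, 207--248.

Kolmogorov, A.N. and Rozanov, Yu.A. (1960): On strong mixing conditions for
stationary Gaussian processes. \textit{Theory Probab. Appl.} \textbf{5},
204--208.

Kontoyiannis, I. and Meyn, S.P. (2012): Geometric ergodicity and the
spectral gap of non-reversible Markov chains. \textit{Probab. Theory Related
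Fields} \textbf{154}, 327--339.

Mikosch, T. and Wintenberger, O. (2014): The cluster index of regularly
varying sequences with applications to limit theory for functions of
multivariate Markov chains. \textit{Probab. Theory Related Fields}
\textbf{159}, 157--196.

Roberts, G.O. and Rosenthal, J.S. (1997): Geometric ergodicity and hybrid
Markov chains. \textit{Electron. Commun. Probab.} \textbf{2}, 13--25.

Roberts, G.O. and Rosenthal, J.S. (2002): One-shot coupling for certain
stochastic recursive sequences. \textit{Stochastic Process. Appl.}
\textbf{99}, 195--208.

Shao, Q.-M. (1995): Maximal inequalities for partial sums of $\rho$-mixing
sequences. \textit{Ann. Probab.} \textbf{23}, 948--965.

Taghvaei, A. and Mehta, P.G. (2020): On the Lyapunov Foster criterion and
Poincar\'e inequality for reversible Markov chains. arXiv:2005.08145.

Tyran-Kami\'nska, M. (2010): Convergence to L\'evy stable processes under
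some weak dependence conditions. \textit{Stochastic Process. Appl.}
\textbf{120}, 1629--1650.

\endgroup
\end{document}
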